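\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fs}{\dim^\theta_{\mathrm{F}}}

\title[Restriction from $L^q$-dimensions without interpolation]
{Fourier restriction from $L^q$-dimensions:\\ a proof without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carnovale, Fraser and de Orellana recently extended the Stein--Tomas restriction theorem to a family of estimates governed by the $L^q$-dimensions and the Fourier spectrum of a measure. They reach the endpoint by applying Stein's interpolation theorem to Riesz potentials of complex order. We give an elementary proof of their theorem, for all parameters and with the endpoint included. We cut the function into level sets and, when pairing the $j$th piece with the $k$th, smooth the measure at scale $2^{-(j+k)}$. The two resulting sums are bounded directly by the two hypotheses, and neither complex analysis nor an interpolation theorem is needed. A variant of the argument gives the same endpoint under a weaker condition on the measure of balls.
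\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The restriction problem}

Throughout, $\mu$ is a non-zero finite Borel measure on $\rd$ with compact support. The $L^2$ restriction problem is to find the exponents $p$ for which
\begin{equation}\label{eq:restriction}
  \|\widehat f\,\|_{L^2(\mu)}\lesssim \|f\|_{L^{p'}(\rd)}
  \qquad\text{for all } f\in L^{p'}(\rd).
\end{equation}
As usual, the restriction of $\widehat f$ is defined first for integrable $f$ and then by continuity. The dual, and equivalent, form of \eqref{eq:restriction} is the extension estimate
\begin{equation}\label{eq:extension}
  \|\widehat{h\mu}\|_{L^p(\rd)}\lesssim \|h\|_{L^2(\mu)}
  \qquad\text{for all } h\in L^2(\mu).
\end{equation}
A prime denotes the conjugate exponent, and $\|\cdot\|_p$ is the norm of $L^p(\rd)$. Constants implied by $\lesssim$ may depend on $\mu$ and on fixed exponents, but never on the function, level or scale under consideration.

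\subsection{Stein--Tomas restriction and its endpoint}

Suppose that $\mu(B(x,\delta))\lesssim\delta^\alpha$ and $|\widehat\mu(\xi)|^2\lesssim|\xi|^{-\beta}$, where $0<\alpha<d$ and $\beta>0$. Then \eqref{eq:restriction} holds for
\[
  p\geq 2+\frac{4(d-\alpha)}{\beta}.
\]
For the sphere, the open range is due to Tomas \cite{Tom75} and the endpoint to Stein, see \cite{Ste93}. For general measures, the open range is due to Mockenhaupt \cite{Moc00} and Mitsis \cite{Mit02}, and the endpoint to Bak and Seeger \cite{BS11}.

Tomas's method splits $\widehat\mu$ into dyadic pieces, applies the Riesz--Thorin theorem to each, and sums a series which diverges at the endpoint. Stein avoided this loss with an analytic family of operators. Bak and Seeger avoided it with two applications of Bourgain's interpolation trick \cite{Bou85}, followed by real interpolation of Lorentz spaces.

\subsection{The $L^q$-dimensions and restriction without interpolation}

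Carnovale, Fraser and de Orellana have replaced both uniform hypotheses by averaged ones. In \cite{CFdO24} they used the Fourier spectrum in place of pointwise decay. In \cite{CFdO26} they also used the $L^q$-dimensions in place of the Frostman condition, which improves the range of $p$ for many multifractal measures, including certain Mandelbrot cascades. See Li \cite{Li26} for further examples, and for the limitations of criteria based on dimensions.

The proof in \cite{CFdO26} is the only one we know of for this theorem. It applies Stein's interpolation theorem to a family built from the kernels $|x|^{-z}$, with $z$ complex, and their distributional Fourier transforms. The relevant strip contains the line $\Re z=d$, where local integrability fails. A complete treatment along these lines therefore involves normalising the family, establishing its analyticity, and controlling its growth on vertical lines.

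We keep only the classical inequalities which \cite{CFdO26} uses on the two edges of the strip, and replace everything else by a splitting of one finite sum. Write $f=\sum_jf_j$ as a sum over level sets and expand $\int|\widehat f\,|^2\,d\mu$. In the $(j,k)$ term, replace $\mu$ by its mollification at scale $2^{-(j+k)}$. This choice does two things. The bound for the error factorises into a function of $j$ times a function of $k$, so one use of Young's inequality controls all the errors together. Also, for fixed $j$ each scale occurs just once, so the mollifications add up to at most the Riesz potential in the hypothesis.

Several ingredients are borrowed. Expanding the square and cutting $\widehat\mu$ in frequency goes back to Stein and Tomas. Letting the cut depend on the function is the idea behind Bourgain's trick and behind the proof of the Sobolev inequality by Chemin and Xu \cite{CX97}. Keel and Tao \cite{KT98} reach an endpoint by decomposing both arguments of a bilinear form according to size. The powers of $|f|$ in \eqref{eq:levels} are those familiar from Thorin's proof of the Riesz--Thorin theorem. What we have not seen elsewhere is the cut at $j+k$ and the summation against the potential which it allows.

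\section{Preliminaries}

\subsection{The $L^q$-dimensions}

Let $\mathcal Q_\delta$ be the standard partition of $\rd$ into half-open cubes of side $\delta$. For $1<q<\infty$, the lower $L^q$-dimension of $\mu$ is
\[
  \tau_\mu(q)=\liminf_{\delta\to0}
  \frac{\log\sum_{Q\in\mathcal Q_\delta}\mu(Q)^q}{(q-1)\log\delta}.
\]
We write $\tau_\mu(\infty)$ for the Frostman dimension, the supremum of those $\alpha$ with $\mu(B(x,\delta))\lesssim\delta^\alpha$ uniformly in $x$ and $\delta$. For $\delta\leq1$ only $O(\delta^{-d})$ cubes carry mass, so H\"older's inequality gives $\delta^{d(q-1)}\lesssim\sum_Q\mu(Q)^q\lesssim\max_Q\mu(Q)^{q-1}$. Hence
\begin{equation}\label{eq:taubounds}
  \tau_\mu(\infty)\leq\tau_\mu(q)\leq d.
\end{equation}

\subsection{The Fourier transform and the Fourier spectrum}

For a finite complex measure $\nu$ we set $\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\nu(x)$, and we identify integrable functions with the measures they define. By Fubini's theorem, for $g,h\in L^1(\rd)$,
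\begin{equation}\label{eq:fubini}
  \int\widehat g\,\overline{\widehat h}\,d\nu
  =\iint g(\xi)\,\overline{h(\eta)}\,\widehat\nu(\xi-\eta)\,d\xi\,d\eta.
\end{equation}
We use two textbook inequalities, see \cite{Gra14}. One is the Hausdorff--Young inequality $\|\widehat g\|_{r'}\leq\|g\|_r$ for $1\leq r\leq2$. The other is Young's inequality in the form
\begin{equation}\label{eq:young}
  \iint|g(\xi)\,h(\eta)\,K(\xi-\eta)|\,d\xi\,d\eta
  \leq\|K\|_{s'/2}\,\|g\|_s\,\|h\|_s,\qquad 1\leq s\leq2.
\end{equation}

For $\theta\in[0,1]$, the energies and the Fourier spectrum introduced by Fraser \cite{Fra24} are
\[
  \J_{\beta,\theta}(\mu)=\big\||\xi|^{(\beta-d\theta)/2}\,\widehat\mu(\xi)\big\|_{2/\theta}^2,
  \qquad
  \fs\mu=\sup\{\beta:\J_{\beta,\theta}(\mu)<\infty\},
\]
where $2/0=\infty$. Since $\widehat\mu$ is bounded, $\J_{\beta,\theta}(\mu)$ is finite whenever $d\theta<\beta<\fs\mu$.

\section{Main results}

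Fix $q\in(1,\infty]$ and $\theta\in[0,1]$. For $0\leq\alpha\leq d$ and $\beta>d\theta$, put
\[
  p_0(\alpha,\beta)=\frac{4(d-\alpha)+2q'(\beta-d\theta)}{\beta-\theta\alpha}.
\]
Substituting $q'=q/(q-1)$ shows that this is the exponent of \cite[Theorem~3.1]{CFdO26}. We now state that theorem; our proof is in Section~\ref{sec:proof}.

\begin{thm}[Carnovale--Fraser--de Orellana]\label{thm:endpoint}
Let $0<\alpha<d$ and $\beta>d\theta$. Suppose that $\J_{\beta,\theta}(\mu)<\infty$ and that the potential
\begin{equation}\label{eq:potential}
  U(x)=\int\frac{d\mu(y)}{|x-y|^{d/q+\alpha/q'}}
\end{equation}
belongs to $L^q(\rd)$. Then \eqref{eq:restriction} and \eqref{eq:extension} hold for every $p\geq p_0(\alpha,\beta)$.
\end{thm}

The version in terms of dimensions is \cite[Theorem~3.2]{CFdO26}. If $\fs\mu=\infty$, its threshold is read as the limiting value $2q'$.

\begin{thm}[Carnovale--Fraser--de Orellana]\label{thm:dimension}
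If $\fs\mu>d\theta$, then \eqref{eq:restriction} and \eqref{eq:extension} hold for every $p>p_0(\tau_\mu(q),\fs\mu)$.
\end{thm}

\begin{proof}
By \eqref{eq:taubounds} and Proposition~\ref{prop:dimension}(ii) below, $0<\tau_\mu(q)\leq d$. As $p_0$ is continuous, we can pick $0<\alpha<\tau_\mu(q)$ and $d\theta<\beta<\fs\mu$ with $p>p_0(\alpha,\beta)$. Then $\J_{\beta,\theta}(\mu)<\infty$, and $U\in L^q$ by Proposition~\ref{prop:dimension}(i), so Theorem~\ref{thm:endpoint} applies.
\end{proof}

\section{Bounding the potential from the $L^q$-dimensions}

This section serves only to pass from Theorem~\ref{thm:endpoint} to Theorem~\ref{thm:dimension}. Part (i) below is one half of \cite[Proposition~4.1]{CFdO26}, proved in essentially the same way, and part (ii) is standard.

\begin{prop}\label{prop:dimension}
\textup{(i)} If $0<\alpha<\tau_\mu(q)$, then the potential \eqref{eq:potential} belongs to $L^q(\rd)$.

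\textup{(ii)} If $\fs\mu>d\theta$, then $\tau_\mu(q)>0$.
\end{prop}

\begin{proof}
(i) Choose $\alpha<\alpha_1<\tau_\mu(q)$. We claim that, for all $\delta>0$,
\[
  \|\mu(B(\cdot,\delta))\|_q\lesssim\delta^{d/q}\min\{\delta,1\}^{\alpha_1/q'}.
\]
For $q=\infty$ this follows from the definition of $\tau_\mu(\infty)$. For $q<\infty$, cover $B(x,\delta)$ by the cube of $\mathcal Q_\delta$ containing $x$ and its neighbours. This gives $\|\mu(B(\cdot,\delta))\|_q^q\lesssim\delta^d\sum_Q\mu(Q)^q$, and the sum is $\lesssim\min\{\delta,1\}^{\alpha_1(q-1)}$, proving the claim. With $t=d/q+\alpha/q'$ we have $U(x)=t\int_0^\infty\mu(B(x,\delta))\,\delta^{-t-1}\,d\delta$, so Minkowski's inequality gives
\[
  \|U\|_q\lesssim\int_0^\infty\min\{\delta,1\}^{\alpha_1/q'}\,\delta^{-\alpha/q'}\,\frac{d\delta}{\delta}<\infty.
\]

(ii) We have $\widehat\mu\in L^m$ for some $1<m<\infty$: take $m=2/\theta$ if $\theta>0$, and $m$ large if $\theta=0$. Let $\psi\geq\mathbf 1_{B(0,1)}$ be a centred Gaussian. By Fourier inversion and H\"older's inequality,
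\[
  \mu(B(x,\delta))\leq\int\psi\Big(\frac{x-y}{\delta}\Big)\,d\mu(y)
  \leq\delta^d\int|\widehat\psi(\delta\xi)\,\widehat\mu(\xi)|\,d\xi\lesssim\delta^{d/m}.
\]
Therefore $\tau_\mu(q)\geq\tau_\mu(\infty)\geq d/m$.
\end{proof}

\section{Proof of Theorem \ref{thm:endpoint}}\label{sec:proof}

Put
\[
  a=\frac{d-\alpha}{q'}\in(0,d),\qquad b=\frac{\beta-d\theta}{2}>0,\qquad
  V(\xi)=|\xi|^b\,|\widehat\mu(\xi)|.
\]
The hypotheses say that $U=|\cdot|^{a-d}*\mu\in L^q$ and $V\in L^{2/\theta}$. Define $r,s\in[1,2]$ by $r'=2q'$ and $s'=4/\theta$, and first take $p=p_0(\alpha,\beta)$. Then $(a+b)/p=b/r'+a/s'$, both sides being equal to $(\beta-\theta\alpha)/(4q')$. So $2<p<\infty$ and $(a+b)/p'=b/r+a/s$, which means that for some $\gamma\in\R$,
\[
  p'/r=1+a\gamma\qquad\text{and}\qquad p'/s=1-b\gamma.
\]

\medskip\noindent\emph{Smoothing the measure.}
Fix a Schwartz function $\phi$ with $0\leq\widehat\phi\leq1$ and $\widehat\phi=1$ on the unit ball. Let $\phi_n(x)=2^{nd}\phi(2^nx)$ and $\mu_n=\phi_n*\mu$. Then, pointwise,
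\begin{equation}\label{eq:pointwise}
  \sum_{n\in\Z}2^{-an}|\mu_n|\lesssim U
  \qquad\text{and}\qquad
  |\widehat\mu-\widehat{\mu_n}|\leq2^{-bn}\,V.
\end{equation}
Indeed, summing two geometric series gives
\[
  \sum_{n\in\Z}2^{-an}|\phi_n(x)|\lesssim\sum_{n\in\Z}2^{-an}\min\{2^{nd},|x|^{-d}\}\lesssim|x|^{a-d},
\]
and convolving with $\mu$ yields the first bound. The second holds because $\widehat\mu-\widehat{\mu_n}$ vanishes for $|\xi|\leq2^n$ and has modulus at most $|\widehat\mu|$ elsewhere.

\medskip\noindent\emph{Cutting the function.}
By density and homogeneity, it suffices to prove \eqref{eq:restriction} for a simple function $f$ with $\|f\|_{p'}=1$. For $j\in\Z$, let $f_j$ equal $f$ where $f\neq0$ and $2^j\leq|f|^\gamma<2^{j+1}$, and let it vanish elsewhere. Then $f=\sum_jf_j$ is a finite sum of disjointly supported integrable functions. Whatever the sign of $\gamma$, and also if $\gamma=0$,
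\begin{equation}\label{eq:levels}
  2^{aj}|f_j|\leq|f_j|^{p'/r}
  \qquad\text{and}\qquad
  2^{-bj}|f_j|\leq2^b\,|f_j|^{p'/s}.
\end{equation}

\medskip\noindent\emph{The estimate.}
Expand $|\widehat f\,|^2$ and write $\mu=\mu_{j+k}+(\mu-\mu_{j+k})$ in the $(j,k)$ term. By \eqref{eq:fubini}, $\int|\widehat f\,|^2\,d\mu=S_1+S_2$, where
\begin{align*}
  S_1&=\sum_{j,k}\int\widehat{f_j}\,\overline{\widehat{f_k}}\,\mu_{j+k}\,dx,\\
  S_2&=\sum_{j,k}\iint f_j(\xi)\,\overline{f_k(\eta)}\,
      (\widehat\mu-\widehat{\mu_{j+k}})(\xi-\eta)\,d\xi\,d\eta.
\end{align*}

For $S_1$, let $g_j=2^{aj}f_j$. Using $2|\widehat{g_j}\,\widehat{g_k}|\leq|\widehat{g_j}|^2+|\widehat{g_k}|^2$, the symmetry in $j$ and $k$, and then \eqref{eq:pointwise}, we get
\[
  |S_1|\leq\sum_j\int|\widehat{g_j}|^2\sum_k2^{-a(j+k)}|\mu_{j+k}|\,dx
  \lesssim\sum_j\int|\widehat{g_j}|^2\,U\,dx.
\]
By the H\"older and Hausdorff--Young inequalities, the last sum is at most
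\[
  \|U\|_q\sum_j\|\widehat{g_j}\|_{2q'}^2\leq\|U\|_q\sum_j\|g_j\|_r^2\leq\|U\|_q,
\]
where the final step holds because $r\leq2$ and $\sum_j\|g_j\|_r^r\leq1$ by \eqref{eq:levels}.

For $S_2$, let $G=\sum_j2^{-bj}|f_j|$, so that $\|G\|_s\leq2^b$ by \eqref{eq:levels}. By \eqref{eq:pointwise} and \eqref{eq:young},
\[
  |S_2|\leq\iint G(\xi)\,G(\eta)\,V(\xi-\eta)\,d\xi\,d\eta\leq4^b\,\|V\|_{2/\theta}.
\]

This proves \eqref{eq:restriction}, and hence \eqref{eq:extension}, for $p=p_0(\alpha,\beta)$. The estimate \eqref{eq:extension} also holds for $p=\infty$ by Cauchy--Schwarz. It follows for all $p$ in between from $\|F\|_p^p\leq\|F\|_\infty^{p-p_0}\|F\|_{p_0}^{p_0}$ with $F=\widehat{h\mu}$. \qed

\begin{rem}
No interpolation is concealed in the two inequalities we quoted. Young's inequality follows from H\"older's, and Hausdorff--Young can be avoided. If $\gamma\neq0$, the non-zero values of $|g_j|$ agree up to a factor $2^{1/|\gamma|}$, so the bound $\|\widehat{g_j}\|_\infty\leq\|g_j\|_1$ and Plancherel's theorem already give
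\[
  \|\widehat{g_j}\|_{r'}\leq\|g_j\|_1^{1-2/r'}\|g_j\|_2^{2/r'}\lesssim\|g_j\|_r.
\]
If $\gamma=0$, then $p_0=4/\theta$, and the endpoint estimate follows directly from \eqref{eq:fubini} and \eqref{eq:young} because $\widehat\mu\in L^{2/\theta}$.
\end{rem}

\section{The ball condition and the sphere}

The proofs of Theorems~\ref{thm:endpoint} and~\ref{thm:dimension} are complete, and we finish with a supplement. Since $\mu(B(x,\delta))\leq\delta^{d/q+\alpha/q'}U(x)$, the hypothesis $U\in L^q$ implies
\begin{equation}\label{eq:ball}
  \|\mu(B(\cdot,\delta))\|_q\lesssim\delta^{d/q+\alpha/q'}\qquad\text{for all }\delta>0.
\end{equation}
The converse fails. For $d\geq2$, $q=\infty$ and $\alpha=d-1$, surface measure on the sphere satisfies \eqref{eq:ball} but has unbounded potential. Our argument extends to \eqref{eq:ball} if we move the cut and borrow an idea from \cite[Proof of Proposition~2.1]{BS11}: a restriction bound for $\mu$ passes to averages of translates of $\mu$.

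\begin{thm}\label{thm:ball}
Theorem~\ref{thm:endpoint} remains true with \eqref{eq:ball} in place of the hypothesis $U\in L^q(\rd)$.
\end{thm}

\begin{proof}
Keep the notation of Section~\ref{sec:proof}, with $p=p_0(\alpha,\beta)$, but allow $n$ to be real. Let $\nu_n=|\phi_n|*\mu\geq|\mu_n|$. The exponent in \eqref{eq:ball} is $d-a$, and $|\phi|\lesssim\sum_{l\geq0}2^{-ld}\mathbf 1_{B(0,2^l)}$, so
\[
  \|\nu_n\|_q\lesssim\sum_{l\geq0}2^{(n-l)d}\,2^{(l-n)(d-a)}\lesssim2^{an}.
\]
Put $c_j=(\int|f_j|^{p'})^{1/2}$, so that $\sum_jc_j^2=1$. As $r,s\leq2$ and $c_j\leq1$, \eqref{eq:levels} gives $\|f_j\|_r\leq2^{-aj}c_j$ and $\|f_j\|_s\lesssim2^{bj}c_j$. By the H\"older and Hausdorff--Young inequalities,
\begin{equation}\label{eq:first}
  \|\widehat{f_j}\|_{L^2(\nu_n)}\lesssim2^{a(n/2-j)}c_j.
\end{equation}
Now write $\mu=\mu_n+(\mu-\mu_n)$. Apply Cauchy--Schwarz to the first part, and \eqref{eq:fubini}, \eqref{eq:young} and the second bound in \eqref{eq:pointwise} to the other. For every $n$ this gives
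\begin{equation}\label{eq:pair}
  \Big|\int\widehat{f_j}\,\overline{\widehat{f_k}}\,d\mu\Big|
  \lesssim\|\widehat{f_j}\|_{L^2(\nu_n)}\|\widehat{f_k}\|_{L^2(\nu_n)}+2^{-b(n-j-k)}c_jc_k.
\end{equation}

Taking $j=k$ and $n=2k$ in \eqref{eq:first} and \eqref{eq:pair} shows that $\|\widehat{f_k}\|_{L^2(\mu)}\lesssim c_k$. Modulating $f$ does not change $|f|$, so in fact $\int|\widehat{f_k}(x+y)|^2\,d\mu(y)\lesssim c_k^2$ uniformly in $x$. Integrating against $|\phi_n(x)|\,dx$, we obtain, for every $n$,
\begin{equation}\label{eq:second}
  \|\widehat{f_k}\|_{L^2(\nu_n)}\lesssim c_k.
\end{equation}
For $j\geq k$, take $n=(3j+k)/2$ in \eqref{eq:pair}, and use \eqref{eq:first} for $f_j$ and \eqref{eq:second} for $f_k$. The result is
\[
  \Big|\int\widehat{f_j}\,\overline{\widehat{f_k}}\,d\mu\Big|
  \lesssim\big(2^{-a(j-k)/4}+2^{-b(j-k)/2}\big)\,c_jc_k.
\]
Since $\sum_kc_{k+l}\,c_k\leq1$ for each $l\geq0$, summing gives $\int|\widehat f\,|^2\,d\mu\lesssim1$. Larger $p$ follow as before.
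\end{proof}

For $q=\infty$, Theorem~\ref{thm:ball} is \cite[Theorem~3.2]{CFdO24}, and if also $\theta=0$ it is the endpoint estimate of \cite{BS11}. Both papers prove Lorentz space refinements as well, which we do not address. We have not found the case $q<\infty$ in the literature. For the sphere, the choice $q=\infty$, $\theta=0$ and $\alpha=\beta=d-1$ gives Stein's endpoint $p=2(d+1)/(d-1)$.

\begin{thebibliography}{CFdO26}

\bibitem[BS11]{BS11}
J.-G. Bak and A. Seeger, Extensions of the Stein--Tomas theorem, \emph{Math. Res. Lett.} \textbf{18} (2011), 767--781.

\bibitem[Bou85]{Bou85}
J. Bourgain, Estimations de certaines fonctions maximales, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{301} (1985), 499--502.

\bibitem[CFdO24]{CFdO24}
M. Carnovale, J. M. Fraser and A. E. de Orellana, $L^2$ restriction estimates from the Fourier spectrum, arXiv:2412.14896 (2024).

\bibitem[CFdO26]{CFdO26}
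M. Carnovale, J. M. Fraser and A. E. de Orellana, Fourier restriction estimates based on $L^q$-dimensions: beyond Stein--Tomas, arXiv:2606.07143 (2026).

\bibitem[CX97]{CX97}
J.-Y. Chemin and C.-J. Xu, Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{30} (1997), 719--751.

\bibitem[Fra24]{Fra24}
J. M. Fraser, The Fourier spectrum and sumset type problems, \emph{Math. Ann.} \textbf{390} (2024), 3891--3930.

\bibitem[Gra14]{Gra14}
L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem[KT98]{KT98}
M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} \textbf{120} (1998), 955--980.

\bibitem[Li26]{Li26}
J. Li, Fourier restriction beyond dimension data: a multiscale moment criterion, arXiv:2610.11227 (2026).

\bibitem[Mit02]{Mit02}
T. Mitsis, A Stein--Tomas restriction theorem for general measures, \emph{Publ. Math. Debrecen} \textbf{60} (2002), 89--99.

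\bibitem[Moc00]{Moc00}
G. Mockenhaupt, Salem sets and restriction properties of Fourier transforms, \emph{Geom. Funct. Anal.} \textbf{10} (2000), 1579--1587.

\bibitem[Ste93]{Ste93}
E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem[Tom75]{Tom75}
P. A. Tomas, A restriction theorem for the Fourier transform, \emph{Bull. Amer. Math. Soc.} \textbf{81} (1975), 477--478.

\end{thebibliography}

\end{document}
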